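# Beyond the perimeter bound for accumulated spectrograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu, Pereira and Romero proved that the accumulated spectrogram $\rho_E$ recovers a time-frequency domain $E\subset\mathbb R^{2d}$ with $L^1$ error $O(|\partial E|)$. We show that a canonical level set of $\rho_E$ does better by a full order. For a nondegenerate Schwartz window and a domain that is $C^{1,1}$ at scale $r$, its error is $O(|\partial E|/r)$ and lies within distance $O(1/r)$ of $\partial E$. For the Gaussian window, no procedure based on $\rho_E$ can improve this order. We also find the exact asymptotic constant in the Abreu–Pereira–Romero theorem under its original hypotheses, and prove that those hypotheses are necessary.

## 1. Introduction

### 1.1 Setting and known results

Let $n=2d$ and $g\in L^2(\mathbb R^d)$ with $\|g\|_2=1$. For $z=(a,b)\in\mathbb R^n$ put
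$$\pi(z)f(t)=e^{2\pi i b\cdot t}f(t-a),\qquad g_z=\pi(z)g,\qquad Vf(z)=\langle f,g_z\rangle .$$
The map $V:L^2(\mathbb R^d)\to L^2(\mathbb R^n)$ is an isometry, and $\Theta=|Vg|^2$ is an even probability density. We write $g\in M^*$ if $M_g:=\int|z|\Theta(z)\,dz<\infty$.

The localization operator of a Borel set $E$ is $H_E=V^*1_EV$. If $0<|E|<\infty$, it has eigenvalues $1\ge\lambda_1\ge\lambda_2\ge\dots$ with sum $|E|$. Fix any corresponding orthonormal eigenfunctions $h_k$, and put
$$N=\lceil |E|\rceil,\qquad \rho_E=\sum_{k\le N}|Vh_k|^2,\qquad \theta_E=1-\lambda_N .$$
The function $\rho_E$ is the *accumulated spectrogram* of Abreu, Gröchenig and Romero [AGR]. The inverse problem is to recover $E$ from $\rho_E$.

The best known estimate is due to Abreu, Pereira and Romero [APR, Theorem 1.5]. If $g\in M^*$ and $E$ is compact with finite perimeter $|\partial E|\ge1$, then
$$\|\rho_E-1_E\|_1\le C_g|\partial E|. \tag{1.1}$$
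They show that balls attain this order. For level sets of $\rho_E$, [AGR, Theorem 1.5] gives an error of the same order $|\partial E|$.

Later work extends (1.1) to mixed states [LS] and Gabor frames [Ha], and obtains perimeter-order recovery from filtered noise [RS]. To my knowledge, no error of smaller order has been proved for recovering general domains from $\rho_E$.

More is known about eigenvalues. Oldfield [O] proved two-term trace asymptotics for Schwartz windows and $C^2$ domains. See [CE] for the Kähler setting, [CG] for the Gaussian plunge profile, and [MRSV] for nonasymptotic counting bounds. Pointwise laws for spectral projections of Toeplitz operators with *smooth* symbols are proved in [ZZ].

### 1.2 Definitions

**The estimator.** Let $\widehat E$ be any measurable set such that, for some $s\ge0$,
$$\{\rho_E>s\}\subset\widehat E\subset\{\rho_E\ge s\},\qquad |\widehat E|=\int\rho_E=N .$$
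It is computed from $\rho_E$ alone, without knowing the window or the eigenvalues.

**Marginals of the window.** For $v=(a,b)\in\mathbb R^n$ let $A_v$ be the self-adjoint operator $a\cdot t+b\cdot(2\pi i)^{-1}\nabla$. For a unit vector $\nu$ put
$$F_\nu(y)=\langle 1_{(-\infty,y]}(A_\nu)g,g\rangle .$$
This distribution function has a density $p_\nu$ (Section 2).

For Schwartz $g$, call $\tau\in(0,1)$ a *regular level* if, for every $\nu$, the equation $F_\nu(q)=\tau$ implies $p_\nu(q)>0$. Its solution $q_\nu(\tau)$ is then unique.

Let $g\in M^*$, and let $E$ have finite positive measure and finite perimeter. Write $\partial^*E$ for its reduced boundary, $\nu(x)$ for the outer normal, and $\sigma=\mathcal H^{n-1}$. For $0\le\tau\le1$ define
$$\psi_\nu(\tau)=\int_{\mathbb R}\min\{\tau(1-F_\nu(y)),(1-\tau)F_\nu(y)\}\,dy,\qquad
\Psi_E(\tau)=\int_{\partial^*E}\psi_{\nu(x)}(\tau)\,d\sigma(x).$$
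We show in Section 3 that $\Psi_E$ has a unique maximizer $\tau_E\in(0,1)$. It is invariant under dilation of $E$.

**Regular domains.** Fix $0<\alpha\le1$. An *$r$-graph with normal $\nu$* is a set $G=\{z:z\cdot\nu<\varphi(z')\}$, where $z'$ is the projection of $z$ onto $\nu^\perp$ and
$$\varphi(0)=0,\quad\nabla\varphi(0)=0,\quad|\nabla\varphi|\le1,\quad|\nabla\varphi(z')-\nabla\varphi(w')|\le(|z'-w'|/r)^\alpha .$$
A nonempty bounded open set $E$ is *$r$-regular* if, for every $x\in\partial E$, the set $E-x$ coincides in the ball $B_r$ with an $r$-graph.

Every bounded $C^{1,\alpha}$ domain $\Omega$ is $r_\Omega$-regular for some $r_\Omega>0$: multiply its local graph functions by cutoffs. Then $R\Omega$ is $Rr_\Omega$-regular.

### 1.3 New results

**Theorem A.** *Let $g$ be a Schwartz function and $J$ a compact set of regular levels. There are $C,r_0$, depending only on $g,\alpha,J$, such that every $r$-regular set $E$ with $r\ge r_0$ and $\tau_E\in J$ satisfies*
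$$\widehat E\,\triangle\,E\subset\{z:\operatorname{dist}(z,\partial E)\le Cr^{-\alpha}\},\qquad
\|1_{\widehat E}-1_E\|_1\le C\,\frac{|\partial E|}{r^\alpha}. \tag{1.2}$$
*Moreover, $\theta_E$ is a regular level. For every $L\ge1$, $x\in\partial E$ and $|y|\le L$, with $\nu=\nu(x)$,*
$$\big|\rho_E(x+y)-F_\nu\big(q_\nu(\theta_E)-y\cdot\nu\big)\big|\le C_Lr^{-\alpha}. \tag{1.3}$$

For dilates of a $C^{1,1}$ domain, the recovery error thus drops from $R^{2d-1}$ to $R^{2d-2}$. **For $d=1$ it stays bounded as the domain grows.** The reason is the case $y=0$ of (1.3): along the whole boundary, whatever its direction, $\rho_E=1-\lambda_N+O(r^{-\alpha})$.

The condition on $\tau_E$ is automatic for many standard windows. If $g$ is even, every $p_\nu$ is even, so $\tau_E=1/2$ for all $E$. We may then take $J=\{1/2\}$ provided $p_\nu(0)>0$ for all $\nu$. This covers the following cases.

* The Gaussian $2^{d/4}e^{-\pi|t|^2}$, for which $p_\nu(y)=\sqrt2e^{-2\pi y^2}$.
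* For $d=1$, every even Schwartz window $g\ge0$ that is nonincreasing on $[0,\infty)$. By the formula for the fractional Fourier transform, $p_\nu(0)$ is a positive multiple of $g(0)^2$ or of $|\int e^{i\gamma t^2}g(t)\,dt|^2$ for some real $\gamma$. For $\gamma=0$ the integral is positive. Otherwise its imaginary part $\int_0^\infty u^{-1/2}g(\sqrt u)\sin(\gamma u)\,du$ is nonzero, by pairing consecutive half-periods.

**Theorem B (optimality).** *Let $g$ be the Gaussian, $\alpha=1$ and $d\ge1$. There is $c>0$ such that, for arbitrarily large $R$, the ball $E=B_R$ and another set $E'$ are both $cR$-regular and satisfy*
$$\rho_E=\rho_{E'},\qquad |E\triangle E'|\ge cR^{2d-2}.$$

Hence no estimator based on $\rho_E$ improves the order in (1.2) for this window and $\alpha=1$.

**Theorem C (minimal hypotheses).** *Let $\|g\|_2=1$ and $0<|\Omega|<\infty$.*

1. *If $g\in M^*$ and $\Omega$ has finite perimeter, then $\theta_{R\Omega}\to\tau_\Omega$ and*
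$$\lim_{R\to\infty}R^{1-2d}\|\rho_{R\Omega}-1_{R\Omega}\|_1=2\Psi_\Omega(\tau_\Omega)\in(0,\infty).$$
2. *In every other case this limit is $+\infty$.*
3. *In case 1, suppose that $F_{\nu(x)}(q)=\tau_\Omega$ has a unique solution for $\sigma$-a.e. $x\in\partial^*\Omega$. Then $|\widehat{R\Omega}\,\triangle\,R\Omega|=o(R^{2d-1})$.*

For even $g$ the limit in part 1 equals $\int_{\partial^*\Omega}\int|y|\,p_{\nu(x)}(y)\,dy\,d\sigma(x)$. For the Gaussian it is $|\partial\Omega|/(\sqrt2\,\pi)$.

**Methods.** We use the eigenvalue formula for the $L^1$ error from [APR]. The proof of Theorem C(2) is in the spirit of the nonlocal characterizations of perimeter [Dá]. The main step for Theorem A adapts Mourre's positive commutator method [M], its one-sided resolvent estimates [JMP], and the energy-estimate approach of [Gé]. We combine these with the classical use of finite propagation speed and Fourier smoothing in spectral asymptotics (cf. [Hö]). The estimates needed from these methods are proved below.

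## 2. Preliminaries

### Spectral measures

Let $\mu_z^E$ be the spectral measure of $H_E$ in the state $g_z$. It is a probability measure on $[0,1]$. Since $\pi(x)^*H_E\pi(x)=H_{E-x}$, we have $\mu^E_{x+y}=\mu_y^{E-x}$. For bounded Borel $f\ge0$,
$$\operatorname{tr}f(H_E)=\int\!\!\int f\,d\mu_z^E\,dz .$$

Put $\omega_E=1_E*\Theta-1_E$. Since $\int t\,d\mu^E_z(t)=1_E*\Theta(z)$,
$$|\omega_E(z)|=\int|t-1_E(z)|\,d\mu_z^E(t). \tag{2.1}$$
The definition of $\rho_E$ gives
$$\mu_z^E((\lambda_N,1])\le\rho_E(z)\le\mu_z^E([\lambda_N,1]). \tag{2.2}$$
By Markov's inequality,
$$\min(\theta_E,1-\theta_E)\,|\rho_E-1_E|\le|\omega_E|. \tag{2.3}$$

Write $E_j\to E$ if $1_{E_j}\to1_E$ in $L^1_{\rm loc}$. Then $H_{E_j}\to H_E$ strongly, so $\mu_y^{E_j}\to\mu_y^E$ weakly for every $y$.

### Half-spaces

Let $\Pi_\nu=\{z:z\cdot\nu<0\}$. Choose an orthogonal symplectic matrix $O$ taking $\nu$ to the first coordinate vector. Its metaplectic operator $U$ conjugates $\pi(z)$ to a unimodular multiple of $\pi(Oz)$, and $A_\nu$ to multiplication by $t_1$ [F, Chapter 4]. Thus
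$$p_\nu(y)=\int|Ug(y,t')|^2\,dt'.$$
Plancherel's theorem in the frequency variable gives, for bounded $h$,
$$V^*h(z\cdot\nu)V=(h*p_\nu)(A_\nu). \tag{2.4}$$
For Schwartz $g$, the same computation applies to $h(t)=t$, as an identity of forms on Schwartz functions.

Let $X_\nu$ be a random variable with density $p_\nu$. The law of $A_\nu$ in the state $g_y$ is that of $X_\nu+y\cdot\nu$. Therefore
$$H_{\Pi_\nu}=1-F_\nu(A_\nu),\qquad \mu_y^{\Pi_\nu}=\text{law of }1-F_\nu(X_\nu+y\cdot\nu). \tag{2.5}$$
If $F_\nu(q)=\tau$ has a unique solution $q$, this measure has no atom at $1-\tau$, and
$$\mu_y^{\Pi_\nu}((1-\tau,1])=F_\nu(q-y\cdot\nu). \tag{2.6}$$

For Schwartz $g$, $p_\nu(y)$ is the integral of the Wigner distribution of $g$ over $\{z\cdot\nu=y\}$. It is therefore jointly continuous. It is also bounded, Lipschitz and rapidly decaying in $y$, uniformly in $\nu$.

### Geometry

An $r$-graph $G$ with normal $\nu$ satisfies
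$$G\triangle\Pi_\nu\subset\{|z\cdot\nu|\le r^{-\alpha}|z'|^{1+\alpha}\}. \tag{2.7}$$

Let $E$ be $r$-regular, let $0<h\le r/4$, and put $U_h=\{\operatorname{dist}(\cdot,\partial E)\le h\}$. Then
$$|\partial E|\ge cr^{n-1},\qquad \min(|U_h\cap E|,|U_h\setminus E|)\ge chr^{n-1},\qquad |U_h|\le Ch|\partial E|. \tag{2.8}$$
The first two bounds follow from one graph chart. For the third, take a maximal $h$-separated subset of $\partial E$. The balls of radius $h/2$ about its points are disjoint, and each contains boundary measure at least $ch^{n-1}$. The concentric balls of radius $3h$ cover $U_h$.

### The error as a maximum

For $t,\tau\in[0,1]$ put
$$f_\tau(t)=\min\{\tau t,(1-\tau)(1-t)\}=\tau t-(t-1+\tau)_+ .$$

**Lemma 1.** *If $0<|E|<\infty$, then*
$$\|\rho_E-1_E\|_1=\max_{0\le\tau\le1}\big[\,2\operatorname{tr}f_\tau(H_E)+(2\tau-1)(N-|E|)\,\big],$$
*and the maximum is attained at $\tau=\theta_E$.*

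*Proof.* We have $0\le\rho_E\le1$, $\int\rho_E=N$ and $\int_E\rho_E=\sum_{k\le N}\lambda_k$. As in [APR], it follows that
$$\|\rho_E-1_E\|_1=N+|E|-2\sum_{k\le N}\lambda_k=\sum_{k\le N}(1-\lambda_k)+\sum_{k>N}\lambda_k. \tag{2.9}$$
With $\lambda=1-\tau$,
$$\sum_{k\le N}\lambda_k\le N\lambda+\sum_k(\lambda_k-\lambda)_+=N(1-\tau)+\tau|E|-\operatorname{tr}f_\tau(H_E).$$
Equality holds for $\lambda=\lambda_N$. Substitute this into (2.9). ∎

## 3. Sets of finite perimeter

We use two standard facts [EG, Chapter 5]. The first is the Gauss–Green formula on $\partial^*E$. The second is De Giorgi's theorem that $R(E-x)\to\Pi_{\nu(x)}$ as $R\to\infty$, for every $x\in\partial^*E$.

Except in the proof of Theorem C(2), assume $g\in M^*$. Define
$$K(y)=y\int_0^1\Theta(y/s)\,s^{-n-1}\,ds,\qquad\text{so that}\qquad\int|K|=M_g .$$
For a function $u$ with $|u|\le C|\omega_E|$, put
$$\mathcal B(E,\nu,u)=\int\frac{u(y)}{\omega_E(y)}\,K(y)\cdot\nu\,dy,$$
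with the convention $0/0=0$. Then $|\mathcal B(E,\nu,u)|\le CM_g$.

**Lemma 2.**

*(a) If $E$ has finite measure and perimeter, and $|u|\le C|\omega_E|$, then*
$$\int u=\int_{\partial^*E}\mathcal B\big(E-x,\nu(x),u(x+\cdot)\big)\,d\sigma(x).$$

*(b) Suppose that $E_j\to\Pi_\nu$, $\nu_j\to\nu$, $|u_j|\le C|\omega_{E_j}|$, and $u_j(y)\to u_\infty(y\cdot\nu)$ locally in measure. Then*
$$\mathcal B(E_j,\nu_j,u_j)\to\int_{\mathbb R}u_\infty(t)\,dt .$$

*Proof.* For $\phi\in C_c^1$, the Gauss–Green formula gives
$$\begin{aligned}
\int\phi\,\omega_E&=\int\Theta(v)\int_0^1\!\int_E v\cdot\nabla\phi(z+sv)\,dz\,ds\,dv\\
&=\int_{\partial^*E}\int\phi(x+y)\,K(y)\cdot\nu(x)\,dy\,d\sigma(x).
\end{aligned}$$
Hence $\omega_E(z)=\int_{\partial^*E}K(z-x)\cdot\nu(x)\,d\sigma(x)$ almost everywhere. Multiplying by $u/\omega_E$ and using Fubini's theorem proves (a).

The same computation applies to $\Pi=\Pi_\nu$ and yields
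$$\omega_\Pi(t\nu)=\int_{y\cdot\nu=t}K(y)\cdot\nu\,d\sigma(y)\quad\text{for a.e. }t. \tag{3.1}$$
The integrand has constant sign on each of these hyperplanes. Thus $K\cdot\nu=0$ almost everywhere on $\{\omega_\Pi=0\}$.

For (b), it suffices to treat subsequences along which $1_{E_j}$ and $u_j$ converge almost everywhere. Then $\omega_{E_j}\to\omega_\Pi$ almost everywhere, and $u_\infty(y\cdot\nu)=0$ almost everywhere on $\{\omega_\Pi=0\}$. By dominated convergence,
$$\mathcal B(E_j,\nu_j,u_j)\to\int_{\{\omega_\Pi\ne0\}}\frac{u_\infty(y\cdot\nu)}{\omega_\Pi(y)}K(y)\cdot\nu\,dy .$$
By (3.1), this equals $\int u_\infty$. ∎

Apply the lemma to $u_{E,\tau}(y)=\int f_\tau\,d\mu_y^E$. By (2.1), $0\le u_{E,\tau}\le|\omega_E|$. If $E_j\to\Pi_\nu$, $\nu_j\to\nu$ and $\tau_j\to\tau$, then (2.5) gives
$$\mathcal B(E_j,\nu_j,u_{E_j,\tau_j})\to\int\mathbb E\,f_\tau(1-F_\nu(X_\nu+t))\,dt=\psi_\nu(\tau). \tag{3.2}$$
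Constant sequences show that $\psi_\nu(\tau)=\mathcal B(\Pi_\nu,\nu,u_{\Pi_\nu,\tau})\le M_g$. Taking $E_j=\Pi_{\nu_j}$ then shows that $\psi$ is jointly continuous.

The integrand defining $\psi_\nu$ is concave in $\tau$, with a corner at $\tau=F_\nu(y)$. Since $F_\nu$ is continuous, it takes values in any given open subinterval of $(0,1)$ on a set of positive measure. So $\psi_\nu$ is strictly concave. It vanishes at $0$ and $1$. This proves that $\tau_E\in(0,1)$ exists and is unique, and that $\Psi_E(\tau_E)>0$.

**Lemma 3.** *Let $E_j$ be either*

*(i) dilates $R_j\Omega$, with $R_j\to\infty$, of a set of finite positive measure and finite perimeter, or*

*(ii) $r_j$-regular sets with $r_j\to\infty$.*

*Then*
$$\|\rho_{E_j}-1_{E_j}\|_1=2\Psi_{E_j}(\tau_{E_j})+o(|\partial E_j|),\qquad\theta_{E_j}-\tau_{E_j}\to0 .$$

*Proof.* Put $\mathcal E(E,\nu)=\sup_\tau|\mathcal B(E,\nu,u_{E,\tau})-\psi_\nu(\tau)|$. This is at most $2M_g$. By (3.2) and the continuity of $\psi$, it tends to zero along any sequence of pairs converging to some $(\Pi_\nu,\nu)$. Lemma 2(a) gives
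$$\mathcal R_E:=\sup_\tau|\operatorname{tr}f_\tau(H_E)-\Psi_E(\tau)|\le\int_{\partial^*E}\mathcal E(E-x,\nu(x))\,d\sigma(x).$$

In case (i), De Giorgi's theorem and dominated convergence on $\partial^*\Omega$ give $\mathcal R_{E_j}=o(|\partial E_j|)$. In case (ii) the same holds because the integrand tends to zero uniformly, by (2.7) and compactness of the sphere. In both cases $|\partial E_j|\to\infty$.

By Lemma 1,
$$2\Psi_E(\tau_E)-2\mathcal R_E-1\le\|\rho_E-1_E\|_1\le2\Psi_E(\theta_E)+2\mathcal R_E+1 .$$
This proves the first assertion. It also shows that $\Psi_{E_j}(\tau_{E_j})-\Psi_{E_j}(\theta_{E_j})=o(|\partial E_j|)$.

Given $\varepsilon>0$, strict concavity and compactness provide $\gamma>0$ such that
$$\psi_\nu\Big(\frac{\tau+\tau'}2\Big)\ge\frac{\psi_\nu(\tau)+\psi_\nu(\tau')}2+\gamma\qquad\text{for all }\nu\text{ and }|\tau-\tau'|\ge\varepsilon .$$
So $|\theta_E-\tau_E|\ge\varepsilon$ implies $\Psi_E(\tau_E)-\Psi_E(\theta_E)\ge2\gamma|\partial E|$. The second assertion follows. ∎

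### Proof of Theorem C

**Part 1.** This is Lemma 3(i), since $\Psi_{R\Omega}=R^{n-1}\Psi_\Omega$.

**Part 3.** Write $\tau=\tau_\Omega$, $S_R=\{\rho_{R\Omega}>\tau\}$ and $u_R=1_{S_R\triangle R\Omega}$. By part 1 and (2.3), $u_R\le C|\omega_{R\Omega}|$ for large $R$.

Fix $x\in\partial^*\Omega$ such that $F_\nu(q)=\tau$ has a unique solution $q$, where $\nu=\nu(x)$. Weak convergence of the spectral measures, together with (2.2) and (2.6), gives
$$\rho_{R\Omega}(Rx+y)\to F_\nu(q-y\cdot\nu).$$
The limit is greater than $\tau$ if $y\cdot\nu<0$, and less than $\tau$ if $y\cdot\nu>0$. Hence $u_R(Rx+\cdot)\to0$ locally in measure. Lemma 2 and dominated convergence on $\partial^*\Omega$ yield $|S_R\triangle R\Omega|=o(R^{n-1})$.

The sets $S_R$ and $\widehat{R\Omega}$ are nested, so
$$|\widehat{R\Omega}\triangle S_R|=\big|N-|S_R|\big|\le1+|S_R\triangle R\Omega| .$$
The triangle inequality proves part 3.

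**Part 2.** Let $g$ and $\Omega$ be arbitrary, and put $D(v)=|\Omega\triangle(\Omega+v)|$. By (2.9),
$$R^{1-n}\|\rho_{R\Omega}-1_{R\Omega}\|_1\ge R^{1-n}\operatorname{tr}(H_{R\Omega}-H_{R\Omega}^2)=\frac12\int\Theta(v)\,R\,D(v/R)\,dv. \tag{3.3}$$
The function $D$ is continuous, even and subadditive, with $D(0)=0$. For $h>0$ we therefore have $D(hv)\le\lfloor hR\rfloor D(v/R)+o(1)$ as $R\to\infty$. Consequently
$$\|v\|_\Omega:=\lim_{R\to\infty}R\,D(v/R)=\sup_{h>0}D(hv)/h\in[0,\infty].$$
This function is subadditive and absolutely homogeneous. Since $D(v)\to2|\Omega|$ as $|v|\to\infty$, it satisfies $\|v\|_\Omega\ge c|v|$.

Suppose the left side of (3.3) has finite lower limit. Fatou's lemma gives $\int\Theta(v)\|v\|_\Omega\,dv<\infty$, so $g\in M^*$. Also, the linear subspace $\{v:\|v\|_\Omega<\infty\}$ has positive measure, so it is $\mathbb R^n$. Thus $D(v)\le\|v\|_\Omega\le C|v|$. By the difference-quotient characterization of $BV$, $\Omega$ has finite perimeter. ∎

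**Remark.** The proof of Lemma 3(i) applies with $f_\tau$ replaced by any continuous $f$ satisfying $|f(t)|\le Ct(1-t)$. It gives
$$R^{1-n}\operatorname{tr}f(H_{R\Omega})\to\int_{\partial^*\Omega}\int_{\mathbb R}f(1-F_{\nu(x)}(y))\,dy\,d\sigma(x).$$
This extends the indicator-symbol trace formula of [O] to all $g\in M^*$ and all sets of finite measure and perimeter.

## 4. A pointwise law near the boundary

In this section $g$ is a Schwartz function and $J$ is a compact set of regular levels. By continuity, compactness and the uniform decay of $p_\nu$, there are $c_0>0$ and a compact neighbourhood $J'\subset[c_0,1-c_0]$ of $J$ such that
$$p_\nu(y)+|F_\nu(y)-\tau|\ge c_0\qquad\text{for all }\nu,\ y\in\mathbb R,\ \tau\in J'. \tag{4.1}$$
All levels in $J'$ are regular. Throughout, $\tau\in J'$ and $\lambda=1-\tau$. Constants depend only on $g,\alpha,J$, and on $L$ when it occurs.

**Proposition 4.** *There is $r_0$ with the following property. Let $r\ge r_0$, and let $E$ coincide in $B_r$ with an $r$-graph $G$ with normal $\nu$. If $|y|\le L$ and $I$ is either $(\lambda,1]$ or $[\lambda,1]$, then*
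$$\big|\mu_y^E(I)-F_\nu(q_\nu(\tau)-y\cdot\nu)\big|\le C_Lr^{-\alpha}.$$

We first compare $G$ with $\Pi_\nu$ using resolvents, and then $E$ with $G$ using the unitary groups.

We work on $L^2(\mathbb R^n)$ with $T_E=VH_EV^*$. Its kernel satisfies
$$T_E(z,w)=\int_E\langle g_w,g_v\rangle\langle g_v,g_z\rangle\,dv,\qquad|T_E(z,w)|\le\kappa(z-w),$$
where $\kappa=|Vg|*|Vg|$ decays faster than every power. We repeatedly use Schur's test: a kernel bounded by $k(z-w)$ defines an operator of norm at most $\|k\|_1$.

### 4.1 A positive commutator

For $e=(a,b)$ put $e^\sharp=2\pi(b,-a)$ and $\ell_e(z)=e^\sharp\cdot z$. Up to a phase, $\exp(isA_{e^\sharp})=\pi(se)$. We also write $\ell_e$ for the multiplication operator. The commutator $[\ell_e,T_E]$ has kernel $\ell_e(z-w)T_E(z,w)$. Its norm is at most a constant $C_1$, for all $E$ and all $|e|\le3/2$.

**Lemma 5.** *There are $c,\Lambda,r_0>0$ such that*
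$$\mathcal M_G:=i[\ell_e,T_G]+\Lambda(T_G-\lambda)^2\ge c$$
*whenever $G$ is an $r$-graph with normal $\nu$, $r\ge r_0$, and $|e-\nu|\le1/2$.*

*Proof.* **Step 1: half-spaces.** Let $\Pi=\Pi_{\nu'}$, where $e\cdot\nu'\ge1/5$ and $|e|\le3/2$. By (2.4), $V^*\ell_eV$ differs from $A_{e^\sharp}$ by a constant. Hence
$$V^*i[\ell_e,T_\Pi]V=i[A_{e^\sharp},H_\Pi]=\frac d{ds}\Big|_{s=0}H_{\Pi+se}=(e\cdot\nu')\,p_{\nu'}(A_{\nu'}).$$
The last equality uses $H_{\Pi+se}=1-F_{\nu'}(A_{\nu'}-s\,e\cdot\nu')$. These identities hold as forms on Schwartz functions, and extend by boundedness.

Write $u=Vf+u_\perp$ with $u_\perp\perp\operatorname{ran}V$. Then
$$\|(T_\Pi-\lambda)u\|^2=\|(\tau-F_{\nu'}(A_{\nu'}))f\|^2+\lambda^2\|u_\perp\|^2 .$$
By (4.1), $\frac15p_{\nu'}+(F_{\nu'}-\tau)^2\ge c_1$ for some $c_1>0$. So for $\Lambda\ge1$,
$$\langle\mathcal M_\Pi u,u\rangle\ge c_1\|f\|^2-2C_1\|f\|\|u_\perp\|+(\Lambda c_0^2-C_1)\|u_\perp\|^2 .$$
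Fix $\Lambda$ so large that the right side is at least $\frac12c_1\|u\|^2$.

The same bound holds for the sets $\emptyset$ and $\mathbb R^n$. They correspond to $p=0$ and $F\equiv1$ or $F\equiv0$, for which (4.1) still holds.

It also holds for translates of $\Pi$. Indeed, $T_{E+a}=W_aT_EW_a^*$, where $W_a$ is translation by $a$ followed by multiplication by a unimodular function. Conjugation by $W_a$ changes $\ell_e$ only by a constant.

**Step 2: a local bound.** Fix $D\ge1$. We claim that, for $r\ge r_0(D)$,
$$\langle\mathcal M_Gu,u\rangle\ge\tfrac13c_1\|u\|^2\quad\text{whenever $u$ is supported in a ball }B_D(a). \tag{4.2}$$
Otherwise take counterexamples with $r_j\to\infty$ and $(\nu_j,e_j,\tau_j)\to(\nu,e,\tau)$. The set $G_j-a_j$ has the form
$$\{z:z\cdot\nu_j<h_j+v_j\cdot z+O(r_j^{-\alpha}|z|^{1+\alpha})\},\qquad v_j\perp\nu_j,\quad|v_j|\le1 .$$
A subsequence therefore converges to $\emptyset$, to $\mathbb R^n$, or to a translate of some $\Pi_{\nu'}$ with $\nu'\cdot\nu\ge1/\sqrt2$. In the last case, $e\cdot\nu'\ge1/\sqrt2-1/2>1/5$.

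The kernels of $\mathcal M_{G_j-a_j}-\Lambda(1-\tau_j)^2$ converge pointwise and boundedly to the corresponding kernel for the limit set. Their restrictions to $B_D\times B_D$ thus converge in Hilbert–Schmidt norm. This contradicts Step 1.

**Step 3: localization.** Take a real $\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$, and put $\chi_a(z)=D^{-n/2}\chi((z-a)/D)$. Then
$$\Big|1-\int\chi_a(z)\chi_a(w)\,da\Big|\le C|z-w|/D .$$
The kernel of $\mathcal M_G-\Lambda\lambda^2$ is bounded by a fixed rapidly decaying function of $z-w$. By Schur's test,
$$\Big\|\mathcal M_G-\int\chi_a\mathcal M_G\chi_a\,da\Big\|\le C/D .$$
With (4.2) this gives $\mathcal M_G\ge c_1/3-C/D$. Choose $D$ large, and then $r_0$. ∎

### 4.2 One-sided decay of the resolvent

Put $k=n+3$ and
$$b(s)=\begin{cases}(1+s)^k,&s\ge0,\\(1-s)^{-1},&s\le0.\end{cases}$$

**Lemma 6.** *Under the hypotheses of Lemma 5, for $|y|\le L$, $\eta>0$ and $z\in\mathbb R^n$,*
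$$\big|V\big[(H_G-\lambda\mp i\eta)^{-1}g_y\big](z)\big|\le\frac{C_L}{(1+\eta)\,b(\pm\ell_e(z))}.$$

*Proof.* Write $T=T_G$, $\ell=\ell_e$, $\zeta=\lambda+i\eta$, $f=Vg_y$, and
$$u=(T-\zeta)^{-1}f=V(H_G-\zeta)^{-1}g_y .$$

First, $(1+|z|)^ju\in L^2$ for every $j$. To see this, let $W=(1+\delta|z|)^j$. Schur's test gives $\|WTW^{-1}-T\|<\eta$ for small $\delta$. So $WTW^{-1}-\zeta$ is invertible on $L^2$, and $Wu\in L^2$. This justifies the computations below.

For $0<\varepsilon\le1$ define the positive weights
$$\beta(z)=b(\varepsilon\ell(z)),\qquad m(z)=\varepsilon^{-1}\int_{-\infty}^{\varepsilon\ell(z)}b(t)^2\,dt .$$
Directly from the definition of $b$,
$$|\log b(s)-\log b(s')|\le2k\log(1+|s-s'|). \tag{4.3}$$
With $s=\varepsilon\ell(z)$ and $s'=\varepsilon\ell(w)$, it follows that
$$\begin{aligned}
\Big|\frac{m(z)-m(w)}{\beta(z)\beta(w)}-\ell(z-w)\Big|
&=\frac1\varepsilon\Big|\int_{s'}^s\Big(\frac{b(t)^2}{b(s)b(s')}-1\Big)dt\Big|\\
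&\le C\varepsilon(1+|z-w|)^{4k+1}.
\end{aligned}$$
Likewise $|\beta(z)/\beta(w)-1|\le C\varepsilon(1+|z-w|)^{2k}$. By Schur's test,
$$\|\beta^{-1}[m,T]\beta^{-1}-[\ell,T]\|+\|\beta T\beta^{-1}-T\|\le C\varepsilon. \tag{4.4}$$

Put $v=\beta u$. Taking imaginary parts in $\langle f,mu\rangle=\langle(T-\zeta)u,mu\rangle$ gives
$$\langle i[m,T]u,u\rangle=-2\operatorname{Im}\langle f,mu\rangle-2\eta\langle u,mu\rangle\le2\|mf/\beta\|\,\|v\|. \tag{4.5}$$
We have $\|(T-\zeta)v\|^2=\|(T-\lambda)v\|^2+\eta^2\|v\|^2$. Hence (4.4) and Lemma 5 give
$$\langle i[m,T]u,u\rangle\ge(c-C\varepsilon+\Lambda\eta^2)\|v\|^2-\Lambda\|(T-\zeta)v\|^2. \tag{4.6}$$
Finally, $(T-\zeta)v=\beta f+(T-\beta T\beta^{-1})v$, so
$$\|(T-\zeta)v\|^2\le2\|\beta f\|^2+C\varepsilon^2\|v\|^2. \tag{4.7}$$

Fix $\varepsilon$ small enough to absorb the $\varepsilon$-terms into $c/2$. Since $|f(z)|=|Vg(z-y)|$, the norms $\|\beta f\|$ and $\|mf/\beta\|$ are at most $C_L$. Then (4.5)–(4.7) give
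$$(1+\eta^2)\|v\|^2\le C_L(1+\|v\|).$$
Hence $\|v\|\le C_L/(1+\eta)$.

Since $u=VV^*u$, we have $|u|\le|Vg|*|u|$. By Cauchy–Schwarz and (4.3), $|u(z)|\le C\|v\|/\beta(z)$. Also $\beta\ge\varepsilon^kb(\ell)$. This proves the estimate with the upper signs.

For the lower signs, repeat the argument with $(-T,-\lambda,-\ell)$ in place of $(T,\lambda,\ell)$. This leaves $\mathcal M_G$ unchanged. ∎

### 4.3 Proof of Proposition 4

**Step 1: from the half-space to the graph.** Let $\Pi=\Pi_\nu$, which is also an $r$-graph. Put $S_G(\zeta)=\int(t-\zeta)^{-1}d\mu_y^G(t)$, and define $S_\Pi$ in the same way. For $\zeta=\lambda+i\eta$, the resolvent identity gives
$$S_G(\zeta)-S_\Pi(\zeta)=\int(1_\Pi-1_G)\;V[(H_G-\zeta)^{-1}g_y]\;\overline{V[(H_\Pi-\bar\zeta)^{-1}g_y]}\,dz .$$

The two resolvent factors decay in opposite directions. Since $b(s)b(-s)=(1+|s|)^{n+2}$, Lemma 6 bounds their product by
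$$C(1+\eta)^{-2}(1+|\ell_e(z)|)^{-n-2}\qquad\text{for every $e$ with }|e-\nu|\le1/2 .$$
For each $z$, the linear functional $e\mapsto\ell_e(z)$ has norm $2\pi|z|$. So some admissible $e$ has $|\ell_e(z)|\ge\pi|z|$. By (2.7),
$$|S_G(\zeta)-S_\Pi(\zeta)|\le\frac{Cr^{-\alpha}}{(1+\eta)^2}\int_{\mathbb R^{n-1}}\frac{|z'|^{1+\alpha}\,dz'}{(1+|z'|)^{n+2}}\le\frac{Cr^{-\alpha}}{(1+\eta)^2}. \tag{4.8}$$

Lemma 6 at $z=y$ also gives $|S_G(\zeta)|\le C$. With $P_\eta(t)=(1+(t-\lambda)^2/\eta^2)^{-1}$, this yields
$$\int P_\eta\,d\mu_y^G=\eta\operatorname{Im}S_G(\lambda+i\eta)\le C\eta. \tag{4.9}$$
In particular, $\mu_y^G$ has no atom at $\lambda$.

Now use the identity
$$\int_\delta^\infty\operatorname{Re}\frac1{t-\lambda-i\eta}\,d\eta=\arctan\frac{t-\lambda}\delta .$$
Integrating (4.8) over $\eta>\delta$, letting $\delta\to0$ and using (2.6), we obtain
$$\big|\mu_y^G(I)-F_\nu(q_\nu(\tau)-y\cdot\nu)\big|\le Cr^{-\alpha}. \tag{4.10}$$

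**Step 2: finite propagation speed.** We claim that, for some $c_2>0$,
$$\|(e^{itH_E}-e^{itH_G})g_y\|\le Cr^{-2}\qquad(|t|\le c_2r). \tag{4.11}$$
Let $T'$ be the self-adjoint operator with kernel $T_G(z,w)1_{\{|z-w|\le\sqrt r\}}$, and let $W(z)=\exp(\min(|z|,r)/\sqrt r)$. Schur's test gives
$$\|T_G-T'\|\le Cr^{-4},\qquad\|WT'W^{-1}-T'\|\le C_2/\sqrt r .$$
The second bound implies $\|We^{isT'}W^{-1}\|\le e^{C_2|s|/\sqrt r}$. Put $c_2=1/(4C_2)$. For $|s|\le c_2r$,
$$\|1_{\{|z|\ge r\}}\,e^{isT'}\,1_{\{|z|\le r/2\}}\|\le e^{-\sqrt r}e^{\sqrt r/4}e^{\sqrt r/2}=e^{-\sqrt r/4}.$$
The function $f=Vg_y$ has $L^2$ norm at most $Cr^{-3}$ outside $B_{r/2}$. Also $\|e^{isT_G}-e^{isT'}\|\le Cr^{-3}$. Therefore
$$\|1_{\{|z|\ge r\}}Ve^{isH_G}g_y\|=\|1_{\{|z|\ge r\}}e^{isT_G}f\|\le Cr^{-3}.$$
We have $H_E-H_G=V^*(1_E-1_G)V$, and $1_E-1_G$ vanishes in $B_r$. Duhamel's formula now gives (4.11).

**Step 3: from the graph to $E$.** Let $\eta=1/(c_2r)$. Choose a Schwartz probability density $\phi$ such that $\int e^{-ist}\phi(t)\,dt=0$ for $|s|\ge1$. Put
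$$\phi_\eta=\eta^{-1}\phi(\cdot/\eta),\qquad \chi_1=1_{[\lambda,2]}*\phi_\eta,\qquad \chi_2=P_\eta*\phi_\eta .$$
The Fourier transforms of $\chi_1$ and $\chi_2$ are uniformly bounded and supported in $[-c_2r,c_2r]$. Fourier inversion and (4.11) give
$$\Big|\int\chi_j\,d(\mu_y^E-\mu_y^G)\Big|\le C/r,\qquad j=1,2 .$$
Because $\phi$ is a rapidly decaying probability density, $cP_\eta\le\chi_2\le CP_\eta$, and $|\chi_1-1_I|\le CP_\eta$ on $[0,1]$. Using (4.9),
$$\begin{aligned}
|\mu_y^E(I)-\mu_y^G(I)|&\le\frac Cr+C\int\chi_2\,d(\mu_y^E+\mu_y^G)\\
&\le\frac Cr+C\int P_\eta\,d\mu_y^G\le\frac Cr .
\end{aligned}$$
Together with (4.10), this proves the proposition. ∎

## 5. Proof of Theorem A

By Lemma 3(ii), we can choose $r_0$ so that $r\ge r_0$ and $\tau_E\in J$ imply $\theta:=\theta_E\in J'$. Apply Proposition 4 to $E-x$ with $\tau=\theta$. By (2.2), this proves (1.3).

Put $\varepsilon=r^{-\alpha}$. Let $\delta(z)$ be the signed distance to $\partial E$, positive outside $E$. We claim that, for all $z$,
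$$|\rho_E(z)-\theta|\le C(|\delta(z)|+\varepsilon), \tag{5.1}$$
$$\operatorname{sgn}(\delta(z))\,(\theta-\rho_E(z))\ge c\min(|\delta(z)|,1)-C\varepsilon. \tag{5.2}$$

Fix $L\ge1$ with $\int_{|v|\ge L}\Theta\le c_0^2/2$. If $|\delta(z)|\ge L$, then $|\omega_E(z)|\le c_0^2/2$. By (2.3), $|\rho_E(z)-1_E(z)|\le c_0/2$. Both claims follow, since $c_0\le\theta\le1-c_0$.

If $|\delta(z)|<L$, let $x$ be a nearest boundary point and $\nu=\nu(x)$. Then $z=x+\delta(z)\nu$, and (1.3) gives
$$\rho_E(z)=F_\nu(q-\delta(z))+O(\varepsilon),\qquad q=q_\nu(\theta).$$
The densities $p_\nu$ are uniformly bounded and Lipschitz, and $p_\nu(q)\ge c_0$. Since $F_\nu$ is nondecreasing,
$$c\min(|t|,1)\le\operatorname{sgn}(t)\,(\theta-F_\nu(q-t))\le C|t| .$$
This proves (5.1) and (5.2).

Next we locate the threshold $s$ that defines $\widehat E$. By (2.8) and $\varepsilon r^{n-1}\ge1$, there is a constant $C_3$ such that, for large $r_0$,
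$$|\{\delta<-\varepsilon\}|<|E|\le N<|E|+1\le|\{\delta\le C_3\varepsilon\}| .$$
Since $|\widehat E|=N$, there is a point $z_1\notin\widehat E$ with $\delta(z_1)\le C_3\varepsilon$, and a point $z_2\in\widehat E$ with $\delta(z_2)\ge-\varepsilon$. By (5.1) and (5.2),
$$\theta-C\varepsilon\le\rho_E(z_1)\le s\le\rho_E(z_2)\le\theta+C\varepsilon .$$

If $z\in\widehat E\setminus E$, then $\delta(z)\ge0$ and $\rho_E(z)\ge s$. If $z\in E\setminus\widehat E$, then $\delta(z)<0$ and $\rho_E(z)\le s$. In either case the left side of (5.2) is at most $C\varepsilon$. Hence $\min(|\delta(z)|,1)\le C\varepsilon$.

For large $r_0$ this gives $|\delta(z)|\le C\varepsilon$, which is the inclusion in (1.2). The volume bound follows from (2.8). ∎

## 6. Proof of Theorem B

Identify $\mathbb R^{2d}$ with $\mathbb C^d$. For the Gaussian window, the transforms of the Hermite functions $\mathsf h_{\mathbf k}$ are, up to a common unimodular factor,
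$$(\pi^{|\mathbf k|}/\mathbf k!)^{1/2}\,\bar z^{\mathbf k}e^{-\pi|z|^2/2}.$$
Call $E$ *polyradial* if it is invariant under rotation of each complex coordinate. For such $E$, integration over the angles shows that the Hermite functions diagonalize $H_E$, as in [Dau]. The eigenvalues $\int_E|V\mathsf h_{\mathbf k}|^2$ increase with $E$.

The ball $B(s)=\{\pi|z|^2<s\}$ has volume $s^d/d!$. Its eigenvalues are $\gamma_{|\mathbf k|+d}(s)$, where
$$\gamma_j(s)=\int_0^s\frac{e^{-t}t^{j-1}}{(j-1)!}\,dt,\qquad\gamma_j(s)-\gamma_{j+1}(s)=\frac{e^{-s}s^j}{j!}.$$

For a large integer $m$, define $s$ by $s^d=(m+1)\cdots(m+d)$, and put $j=m+d$. Then $j-d<s\le j$, and
$$|B(s)|=N:=\binom{m+d}d=\#\{\mathbf k:|\mathbf k|\le m\}.$$
Uniformly for $|t-s|\le1/4$, both $\gamma_j'(t)$ and $\gamma_{j+1}'(t)$ equal $(1+o(1))e^{-s}s^j/j!$ as $m\to\infty$. Hence
$$\gamma_j(s-\tfrac14)-\gamma_{j+1}(s+\tfrac14)=(\tfrac12+o(1))\frac{e^{-s}s^j}{j!}>0 .$$

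Let $E'$ be polyradial, with $B(s-\frac14)\subset E'\subset B(s+\frac14)$ and $\lceil|E'|\rceil=N$. By the last inequality, its $N$ largest eigenvalues are exactly those with $|\mathbf k|\le m$, and they are strictly larger than the others. Therefore $\rho_{E'}=\rho_{B(s)}$.

Take $E=B(s)$, which has radius $R=\sqrt{s/\pi}$.

* If $d=1$, take $E'=B(s-\frac14)$. Then $\lceil|E'|\rceil=N$ and $|E\triangle E'|=1/4$.
* If $d\ge2$, put $a=1+1/(4s)$ and take
$$E'=\{z:\pi(a|z_1|^2+a^{-1}|z_2|^2+|z_3|^2+\dots+|z_d|^2)<s\}.$$
This ellipsoid has volume $N$ and lies between $B(s-\frac14)$ and $B(s+\frac14)$. On the cone $|z_1|^2\ge\frac34|z|^2$, the quadratic form in parentheses is at least $(1+\frac1{8s})|z|^2$. Hence $|E\triangle E'|\ge cs^{d-1}\ge c'R^{2d-2}$.

In both cases $E$ and $E'$ are ellipsoids with all semiaxes in $[R/2,2R]$. They are therefore $cR$-regular with $\alpha=1$, for a constant $c$ depending only on $d$. ∎
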